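\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{A Short Proof of the Storage vs Repair-Bandwidth Trade-off for Clustered Storage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Prakash, Abdrashitov and M\'edard that determines the functional-repair capacity of a clustered storage system. The original proof bounds every cut of every information flow graph that the system can generate, and then applies the multicast theorem of network coding. Our proof uses neither. We assign to each set of nodes an explicit number, and keep the rank of the set at or above that number. A count of the helpers shows that one repair can preserve this condition, and the rest is induction. The only algebraic input is that a vector space over $\Fq$ is not a union of fewer than $q$ proper subspaces. The argument covers all parameters at once. It also removes the assumption that a bound on the number of repairs is known: for $n$ clusters of $m$ nodes, any field with at least $2^{nm}$ elements supports the optimal file size forever.
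\end{abstract}

\section{Introduction}

When a file is coded across several data centers, a failed node can be rebuilt partly from its neighbors, whose help is cheap, and partly from other data centers, whose help is expensive. Prakash, Abdrashitov and M\'edard~\cite{PAM} modeled this situation by \emph{generalized regenerating codes} (GRCs). Their main theorem gives the largest file that such a code can store, and hence the trade-off between storage and inter-cluster repair bandwidth.

The upper bound in that theorem needs only one sequence of failures. The difficulty lies in achievability, which must deal with every sequence. We show that it is enough to examine a single repair, once the right property of the stored data has been identified. We first recall the model and the earlier proofs, and then state our results and illustrate them on a small system.

\subsection{System Model}\label{sec:model}

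The model is that of~\cite{PAM}. There are $n$ clusters of $m$ nodes each. Node $(i,j)$ is the $j$th node of cluster $i$, where $0\le i\le n-1$ and $1\le j\le m$. A file $x\in\Fq^B$ is encoded so that each node stores $\alpha$ symbols of $\Fq$. A functional-repair GRC with parameters $\{(n,k,d),(\alpha,\beta),(m,\ell)\}$, where $1\le k\le n$, $0\le d\le n-1$ and $0\le \ell\le m-1$, supports two operations.
\begin{itemize}
\item \emph{Data collection.} At all times, the contents of any $k$ clusters determine $x$.
\item \emph{Node repair.} Nodes fail one at a time. The replacement of a failed node is given the contents of any $\ell$ other nodes of its own cluster (the \emph{local helpers}). It also receives $\beta$ symbols from each of any $d$ other clusters (the \emph{remote helpers}), each of which may use all of its $m$ nodes to compute them. From these data the replacement computes $\alpha$ symbols to store. They need not equal the lost ones.
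\end{itemize}
The functions used for repair and decoding need not be linear. As usual under functional repair, they may depend on the list of failures and helper choices made so far. We write $a^+=\max\{a,0\}$.

\subsection{Related Work}

\subsubsection{Proofs for Clustered Systems}
The proof of \cite[Theorem IV.1]{PAM} extends the method of Dimakis et al.~\cite{Dimakis}, who treated the classical case $m=1$. It builds an information flow graph in which a whole cluster is duplicated at every repair. To bound an arbitrary cut, it sorts the graph topologically, finds the first copy of each cluster and of each node on the sink side, and distinguishes cases according to how each node was created. A code is then obtained from the multicast theorem~\cite{KM}, which requires a finite graph and therefore a known bound on the number of repairs. The extension to simultaneous failures in~\cite{APM} also goes through minimum cuts. For $\ell=m-1$ and $d\ge k$, the bound on the number of repairs is removed in \cite[Section V]{PAM} by using Wu's codes~\cite{Wu} as components.

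\subsubsection{Ideas That We Borrow}
The closest predecessor of our method is Wu's proof~\cite{Wu} that classical regenerating codes survive arbitrarily many repairs over a fixed field. The idea of preserving finitely many rank conditions, stronger than data collection alone, comes from there. Wu's conditions concern selections of individual symbols within the nodes, whereas ours concern whole nodes and are given by one formula. Hollmann and Poh~\cite{HP} describe linear functional-repair codes in general as families of admissible subspace arrangements, and we adopt that view. Gao and Shum~\cite{GS1,GS2} recently used gammoids to obtain classical codes that survive arbitrarily many repairs and whose helpers do no computation, a property that we do not seek.

Choosing vectors one at a time outside finitely many subspaces (Lemma~\ref{lem:generic}) is a standard device of linear network coding~\cite{LYC,Jaggi}. Our upper bound uses the failure sequence of~\cite{PAM}, with the cut replaced by a direct count in the manner of~\cite{Shah}; we claim no novelty for that half. The new ingredients are the rank condition~\eqref{eq:inv} and Lemma~\ref{lem:helpers}, which together replace the analysis of cuts and the multicast theorem.

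\subsection{Our Results}

We prove, without appeal to any outside result, that the capacity of the system is
\begin{equation}\label{eq:Bstar}
B^*=\ell k\alpha+(m-\ell)\sum_{i=0}^{k-1}\min\{\alpha,(d-i)^+\beta\}.
\end{equation}
The upper bound holds for all codes over all fields. The matching code is linear and exists whenever $q\ge 2^{nm}$, a threshold that does not involve $\alpha$, $\beta$ or the number of repairs. The cases $d=0$, $d<k$ and $\ell=0$ need no separate treatment. Taking $m=1$ gives a short proof of the existence results of \cite{Dimakis,Wu} as well.

\subsection{An Example}

Let $(n,k,d)=(3,2,2)$, $(\alpha,\beta)=(2,1)$ and $(m,\ell)=(2,1)$, so that $B^*=7$. Given a set of nodes, count its members in each cluster and keep the two largest counts. We ask the symbols stored in the set to have at least the following rank:
\[
\begin{array}{c|ccccc}
\text{two largest counts} & (1,0) & (1,1) & (2,0) & (2,1) & (2,2)\\ \hline
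\text{required rank} & 2 & 4 & 4 & 6 & 7
\end{array}
\]
The last column is data collection. The other columns make repair possible. Suppose that a node $v$ of cluster $0$ fails, and let $u$ be the other node of that cluster.

If $Z$ is cluster $1$, the new node together with $Z$ must have rank $6$. The set $Z\cup\{u\}$ has the same counts as $Z\cup\{v\}$, so it already has rank $6$, and the local helper supplies all that is needed. If $Z$ consists of cluster $1$ and $u$, it has rank at least $6$, and the new node must bring this to $7$. Now $Z$ and cluster $2$ together have rank $7$, so one suitable symbol from cluster $2$ is enough. Choosing the transmitted and stored symbols in general position will serve all sets $Z$ at once.

Section~\ref{sec:bound} states the theorem and proves the upper bound. Section~\ref{sec:code} constructs the code and completes the proof. Section~\ref{sec:intra} notes a consequence for intra-cluster bandwidth, and Section~\ref{sec:con} concludes.

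\section{File Size Bound}\label{sec:bound}

\begin{thm}\label{thm:main}
Fix parameters $\{(n,k,d),(\alpha,\beta),(m,\ell)\}$, and let $B^*$ be given by~\eqref{eq:Bstar}.
\begin{enumerate}
\item Every functional-repair GRC has $B\le B^*$. This holds even if the code is only required to survive $k(m-\ell)$ repairs.
\item For every prime power $q\ge 2^{nm}$, there is a linear functional-repair GRC over $\Fq$ with $B=B^*$ that survives every finite or infinite sequence of repairs.
\end{enumerate}
\end{thm}

Both parts use the weights
\[
w(i,j)=\begin{cases}
\alpha & \text{if } i<k \text{ and } j\le \ell,\\
\min\{\alpha,(d-i)^+\beta\} & \text{if } i<k \text{ and } j>\ell,\\
0 & \text{if } i\ge k,
\end{cases}
\]
whose sum over all nodes $(i,j)$ is $B^*$.

\begin{IEEEproof}[Proof of Part 1]
For $i=0,\dots,k-1$ in turn, let nodes $\ell+1,\dots,m$ of cluster $i$ fail one after another. Repair each of them using the first $\ell$ nodes of cluster $i$ as local helpers, and include $\min\{i,d\}$ of the clusters $0,\dots,i-1$ among the remote helpers. There are then $(d-i)^+$ further remote helpers.

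For each node $(i,j)$ with $i<k$, write down $w(i,j)$ symbols as follows. If $w(i,j)=\alpha$, write down its final content. Otherwise, write down the $(d-i)^+\beta$ symbols that it received from the further remote helpers. This record determines the final contents of clusters $0,\dots,k-1$, by induction on $i$. Indeed, the local helpers in cluster $i$ never change and are recorded, and clusters $0,\dots,i-1$ already have their final contents when they help cluster $i$. So each node of cluster $i$ is either recorded or computed from known data. By data collection, the $B^*$ recorded symbols determine the file. Hence $q^B\le q^{B^*}$.
\end{IEEEproof}

\section{Code Construction}\label{sec:code}

From now on $B=B^*$. We say that a party \emph{holds} a subspace $W\subseteq\Fq^B$ if it knows the inner product of the file $x$ with every vector of $W$. This takes $\dim W$ symbols. A party that holds several subspaces also holds every subspace of their sum, and a party that holds $\Fq^B$ knows $x$. In our code, node $u$ holds a subspace $W_u$ of dimension at most $\alpha$. For a set $Z$ of nodes, put $W_Z=\sum_{u\in Z}W_u$.

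\subsection{The Rank Condition}

Let $N_j(Z)$ be the number of clusters that contain at least $j$ nodes of $Z$, and define
\[
f(Z)=\sum_{j=1}^{m}\ \sum_{i=0}^{N_j(Z)-1}w(i,j).
\]
In other words, $f(Z)$ is the weight of $Z$ after its nodes are moved to the first positions of their clusters and the clusters are sorted from fullest to emptiest. We will maintain the condition
\begin{equation}\label{eq:inv}
\dim W_Z\ \ge\ f(Z)\qquad\text{for every set $Z$ of nodes.}
\end{equation}
We always have $f(Z)\le B^*$, with equality if $Z$ contains $k$ whole clusters. Thus~\eqref{eq:inv} implies data collection.

\subsection{Two Lemmas}

We regard each helper as a set $G$ of nodes with a \emph{budget}. A local helper is a single node with budget $\alpha$, and a remote helper is a whole cluster with budget $\beta$. The first lemma says that enough of the helpers are worth as much as the node being repaired.

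\begin{lem}\label{lem:helpers}
Let $v\notin Z$ and $\delta=f(Z\cup\{v\})-f(Z)$. Then $\delta\le\alpha$. Moreover, fix any helpers for the repair of $v$, and call a helper $G$ \emph{useful} for $Z$ if $f(Z\cup G)\ge f(Z\cup\{v\})$. Then the budgets of the useful helpers add up to at least $\delta$.
\end{lem}

\begin{IEEEproof}
Suppose that the cluster of $v$ contains $j-1$ nodes of $Z$, and put $i=N_j(Z)$. Adding $v$ to $Z$ raises $N_j$ from $i$ to $i+1$ and leaves the other $N_{j'}$ unchanged. So $\delta=w(i,j)\le\alpha$. Adding $G$ to $Z$ lowers none of the $N_{j'}$, so $G$ is useful whenever it raises $N_j$.

If $j\le\ell$, one of the $\ell$ local helpers lies outside $Z$. It raises $N_j$, and its budget is $\alpha\ge\delta$. If $j>\ell$, note that at least $(d-i)^+$ of the $d$ remote helpers contain fewer than $j$ nodes of $Z$. Each of them raises $N_j$, and their budgets add up to at least $(d-i)^+\beta\ge\delta$.
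\end{IEEEproof}

The second lemma lets one choice of symbols serve many sets $Z$.

\begin{lem}\label{lem:generic}
Let $\mathcal U$ be a family of fewer than $q$ subspaces of $\Fq^B$, let $V$ be a subspace, and let $b\ge0$ be an integer. There is a subspace $M\subseteq V$ of dimension at most $b$ such that
\[
\dim(U+M)=\min\{\dim U+b,\ \dim(U+V)\}\qquad\text{for all }U\in\mathcal U.
\]
\end{lem}

\begin{IEEEproof}
Start from $M=0$ and repeat the following step $b$ times: adjoin to $M$ a vector of $V$ that lies outside $U+M$ for every $U\in\mathcal U$ with $V\not\subseteq U+M$. Such a vector exists, because each of these fewer than $q$ subspaces $U+M$ contains at most $|V|/q$ vectors of $V$. Each step raises $\dim(U+M)$ by one, unless $U+M$ already equals $U+V$.
\end{IEEEproof}

We call such an $M$ a \emph{$b$-sample of $V$ for $\mathcal U$}.

\subsection{A Code for an Arbitrary Number of Repairs}

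\begin{constr}\label{constr:code}
Let $q\ge2^{nm}$. Every family below has at most $2^{nm-1}<q$ members, so Lemma~\ref{lem:generic} applies.

\emph{Initial placement:} Fill the nodes one at a time. For $W_u$ take an $\alpha$-sample of $\Fq^B$ for the family of all $W_Z$, where $Z$ is a set of nodes filled before $u$.

\emph{Node repair:} Suppose that $v$ fails, and let $G_1,\dots,G_h$ be its $h=\ell+d$ helpers, with budgets $b_1,\dots,b_h$. Put $R_0=0$. For $t=1,\dots,h$, helper $G_t$ sends a $b_t$-sample $M_t$ of $W_{G_t}$ for the family $\{W_Z+R_{t-1}: v\notin Z\}$, and we put $R_t=R_{t-1}+M_t$. The replacement node now holds $R_h$. It stores an $\alpha$-sample $W'_v$ of $R_h$ for the family $\{W_Z: v\notin Z\}$.
\end{constr}

These choices respect the storage and bandwidth limits. They depend only on the current subspaces and the current repair request, and not on the file or on later failures. Part 2 of Theorem~\ref{thm:main} therefore follows from the next statement.

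\begin{thm}\label{thm:code}
In Construction~\ref{constr:code}, condition~\eqref{eq:inv} holds initially and after every repair.
\end{thm}

\begin{IEEEproof}
For the initial placement, use induction on the size of the set, starting from $f(\emptyset)=0$. If $u$ is filled after all nodes of $Z$, then
\[
\dim W_{Z\cup\{u\}}=\min\{\dim W_Z+\alpha,\ B^*\}\ge\min\{f(Z)+\alpha,\ B^*\}\ge f(Z\cup\{u\}),
\]
where the last step uses $\delta\le\alpha$ from Lemma~\ref{lem:helpers}.

Now suppose that~\eqref{eq:inv} holds and that $v$ is repaired. Only sets containing $v$ are affected. Fix $Z$ with $v\notin Z$, and put
\[
\tau=f(Z\cup\{v\})=f(Z)+\delta,\qquad r_t=\dim(W_Z+R_t).
\]
Then $f(Z)\le r_0\le r_1\le\dots\le r_h$. If $G_t$ is useful for $Z$, condition~\eqref{eq:inv} gives $\dim(W_Z+W_{G_t})\ge f(Z\cup G_t)\ge\tau$. By the choice of $M_t$,
\[
r_t=\min\{r_{t-1}+b_t,\ \dim(W_Z+R_{t-1}+W_{G_t})\}\ \ge\ \min\{r_{t-1}+b_t,\ \tau\}.
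\]
If $r_h$ were less than $\tau$, every useful helper would thus have raised the dimension by its full budget. Lemma~\ref{lem:helpers} would then give $r_h\ge f(Z)+\delta=\tau$, a contradiction. So $r_h\ge\tau$. By the choice of $W'_v$, and since $\delta\le\alpha$,
\[
\dim(W_Z+W'_v)=\min\{r_0+\alpha,\ r_h\}\ge\tau .
\]
This is~\eqref{eq:inv} for $Z\cup\{v\}$ after the repair.
\end{IEEEproof}

\emph{Remark.} For $d>0$, it is also assumed in~\cite{PAM} that the symbols within a cluster are independent. As observed there, this forces $\alpha\le d\beta$. In that range our code has the property at all times, since~\eqref{eq:inv} gives each cluster rank at least $\sum_{j}w(0,j)=m\alpha$.

\section{Intra-Cluster Bandwidth}\label{sec:intra}

The same proof yields the achievability half of \cite[Theorem VI.1]{PAM}, again with no bound on the number of repairs.

\begin{cor}
Part 2 of Theorem~\ref{thm:main} remains true if each local helper may send only $\gamma\ge0$ symbols, provided that $\gamma\ge\alpha-(d-k+1)^+\beta$.
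\end{cor}

\begin{IEEEproof}
Give the local helpers budget $\gamma$. The value of this budget was used only in the case $j\le\ell$ of Lemma~\ref{lem:helpers}. In that case, if $i\ge k$ then $\delta=0$. If $i<k$, one local helper and at least $(d-i)^+\ge(d-k+1)^+$ remote helpers raise $N_j$. Their budgets add up to at least $\gamma+(d-k+1)^+\beta\ge\alpha\ge\delta$.
\end{IEEEproof}

\section{Conclusions}\label{sec:con}

The capacity of a clustered storage system follows from one array of weights. The weight $w(i,j)$ bounds the new information in node $(i,j)$ under one sequence of failures, which gives the upper bound. Sums of the same weights give ranks that can be maintained under every sequence of failures, which gives the code.

The construction is meant as an existence proof. Its field size and the number of conditions checked at each repair are exponential in $nm$, and we have not tried to reduce either. It would also be interesting to know whether a modified function $f$ can account for the bandwidth used inside the remote helper clusters, for which \cite{PAM} proves a lower bound and asks whether it is attained.

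\end{document}
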